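\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d^c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\title{The optimal rate of equidistribution towards Green currents for log-H\"older test forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

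\begin{document}

\begin{abstract}
Let $f$ be any endomorphism of $\Pb^k$ of algebraic degree $d\ge2$. We show that the normalized pull-backs of a Zariski generic algebraic cycle converge to the Green current at the exact rate $d^{-nq/(q+1)}$ on $\log^q$-continuous test forms with $\ddc$ of bounded mass. For generic $f$, the upper bound holds uniformly for all positive closed currents. We also sharpen the known estimate for automorphisms of compact K\"ahler manifolds, and obtain the exact rate on surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an endomorphism of $\Pb^k$ of algebraic degree $d\ge2$, with Green current $T$. For $1\le s\le k$, put $L:=d^{-s}f^*$ on $(s,s)$-currents. A basic problem is to decide for which positive closed currents $S$ of mass $1$ the sequence $L^nS$ converges to $T^s$, and how fast.

Much is known for $\cC^2$ test forms. Dinh and Sibony proved exponential convergence for all $S$ when $f$ is generic \cite{DS09}, and for all $f$ when $S$ is the Dirac mass at a Zariski generic point \cite{DS10a}. Taflin treated the case $s=1$ \cite{T}, and Ahn the currents that are smooth near an invariant analytic set \cite{A}. Recently Liu, Yang and You proved the Dinh--Sibony conjecture on preimages of algebraic cycles \cite{LYY}. For every $\lambda>1$, they also obtained the rate $(\lambda/d)^n$ for cycles meeting properly a finite family of periodic subvarieties, which depends on $\lambda$. In dimension one the rate $nd^{-n}$ is known \cite{HJ,O}.

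We are concerned with the much larger space of $\log^q$-continuous test forms with $\ddc$ of bounded mass. Its norm $\|\cdot\|_q$, recalled in Section \ref{tests}, was used for functions by Bianchi and Dinh \cite{BD}. For \emph{generic} $f$, Vergamini \cite[Theorem 1.2]{V} proved that
$$|\langle L^nS-T^s,\Phi\rangle|\lesssim\|\Phi\|_q(\kappa/d)^{\frac{nq}{q+1}},$$
where $1<\kappa<d$ depends on the multiplicities of $f$. We remove the factor $\kappa$, extend the estimate to every endomorphism, and show that the resulting rate is exact.

We say that $S$ is \emph{transverse} to an algebraic set $Y$ of pure dimension if each point of $Y$ has a neighbourhood where either $S$ has bounded coefficients, or $\supp S$ lies in an analytic set $Z$ with $\dim(Z\cap Y)\le\dim Y-s$. For an effective cycle this just means proper intersection with $Y$, which is a Zariski generic condition.

\begin{thm}\label{main}
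Let $f$ be an endomorphism of $\Pb^k$ of algebraic degree $d\ge2$ and let $q>0$. There is a finite family $\mathcal Y$ of proper irreducible periodic subvarieties with the following property. If $S$ is a positive closed $(s,s)$-current of mass $1$, transverse to all members of $\mathcal Y$, then
\begin{equation}\label{goal}
|\langle L^nS-T^s,\Phi\rangle|\le C\|\Phi\|_q\,d^{-\frac{nq}{q+1}}
\end{equation}
for all $n\ge0$ and all $(k-s,k-s)$-forms $\Phi$ with $\|\Phi\|_q<\infty$, where $C$ is independent of $n$ and $\Phi$. For $f$ in a dense Zariski open set, depending only on $k,d,q$, the family $\mathcal Y$ is empty and $C$ is independent of $S$.
\end{thm}

The rate cannot be improved for any map or any cycle.

\begin{thm}\label{lower}
Let $f$ and $q$ be as above, and let $S$ be a positive closed $(s,s)$-current of mass $1$ supported in a hypersurface. Then for all large $n$ we have
$$\sup_{\|\Phi\|_q\le1}|\langle L^nS-T^s,\Phi\rangle|\gtrsim d^{-\frac{nq}{q+1}}.$$
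\end{thm}

The family $\mathcal Y$ cannot be dispensed with, nor limited to totally invariant sets. Indeed, if $k=1$ and $a$ is superattracting of period $m$, then $L^n\delta_a$ has an atom of mass $\gtrsim2^{n/m}d^{-n}$ on the cycle of $a$, which lies outside $\supp T$. So \eqref{goal} fails when $2^{q+1}>d^m$. This also shows that the Zariski open set must depend on $q$. We do not determine the smallest possible family $\mathcal Y$.

\medskip

Our last result concerns an automorphism $f$ of a compact K\"ahler manifold with \emph{simple action on cohomology}. This means that one dynamical degree $d_p$ is larger than the others, and that it is a simple eigenvalue of $f^*$ on $H^{p,p}$, and the only one of maximal modulus. Let $T_+$ be the Green current. For $S$ in the space $\cD_p$ spanned by positive closed $(p,p)$-currents, $d_p^{-n}(f^n)^*S$ converges to a multiple $rT_+$ \cite{DS10b}. Let $\delta_n$ be the norm of $(f^n)^*$ on $H^{p-1,p-1}$, and $\rho_n$ its norm on the invariant complement of the class of $T_+$ in $H^{p,p}$.

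\begin{thm}\label{auto}
For all $q>0$ and $S\in\cD_p$ with $\|S\|_*\le1$, we have
$$|\langle d_p^{-n}(f^n)^*S-rT_+,\Phi\rangle|\lesssim\|\Phi\|_q\Big[\Big(\frac{\delta_n}{d_p^n}\Big)^{\frac q{q+1}}+\frac{\rho_n}{d_p^n}\Big],$$
with an implicit constant depending only on $f$ and $q$. On a surface this bound is $O(\|\Phi\|_qd_1^{-nq/(q+1)})$, and this rate is exact whenever $S$ is given by a curve with $r\ne0$.
\end{thm}

The bound in \cite[Theorem 1.1]{V} is $(\delta/d_p)^{nq/(q+1)}$, where $\delta$ is strictly larger than $d_{p-1}$, $d_{p+1}$ and $\lim\rho_n^{1/n}$. Theorem \ref{auto} follows by refining that argument. See \cite{BBR} for an extension in a different direction.

\medskip\noindent\textbf{Main idea.} If we regularize $S$ at scale $e^{-t}$, its pull-back is within $td^{-n}$ of $T^s$. The regularization moves $L^nS$ by about $e^{-t/K}$, where $K$ is a local degree of $f^n$ in suitable directions. On our test forms this costs $(K/t)^q$. We first prove the uniform bound $K\lesssim\lambda^n$, by a variant of the inductive covering argument of \cite{LYY}. Alone, this would only give the rate $(\lambda/d)^{nq/(q+1)}$. The main new point is that the $q$-th moment of $K$ for the trace measure of $L^nS$ stays bounded. To prove it, we sort points by the first time at which their orbit comes too close to the critical locus of the periodic subvariety that it follows. If this happens $j$ steps before time $n$, then $K\lesssim\lambda^j$, and these points carry mass $\lesssim\lambda^{3j}d^{-j}$.

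\medskip\noindent\textbf{Outline of the paper.} Section \ref{prels} contains preliminaries. In Section \ref{charts} we construct ramified charts along orbits. Theorems \ref{main} and \ref{lower} are proved in Section \ref{endo}, and Theorem \ref{auto} in Section \ref{kahler}.

\medskip\noindent\textbf{Notations.} Positivity is meant in the strong sense, and $\ddc\log|\theta|=\delta_0$ on $\C$. The constants $C$, and those implicit in $\lesssim$, may change from line to line. They never depend on the order of an iterate, on a point or on a test form. On $\Pb^k$ we use the Fubini--Study form $\omega$ of mass $1$ and the chordal distance, with balls $B(x,r)$. Small balls are read in unitary affine coordinates. Euclidean balls are denoted by $\B$. We put $M:=d^k$, fix a Lipschitz constant $\beta\ge2$ of $f$, and set
$$\varphi_Y:=1-\log\dist(\cdot,Y)\ge1,\qquad\varphi_\emptyset:=1,\qquad\dim\emptyset:=-\infty.$$

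\section{Preliminaries on currents}\label{prels}

\subsection{Test forms}\label{tests}
On a compact K\"ahler manifold, the norm $\|R\|_*$ of $R\in\cD_s$ is the minimum of $\|R^+\|+\|R^-\|$ over all decompositions $R=R^+-R^-$ into positive closed currents. A real form $\Phi$ is \emph{$\log^q$-continuous} if its coefficients in a fixed finite atlas have modulus of continuity $c(1+|\log r|)^{-q}$. We denote by $\|\Phi\|_{\log^q}$ the sum of $\|\Phi\|_\infty$ and of the best $c$, and put $\|\Phi\|_q:=\|\Phi\|_{\log^q}+\|\ddc\Phi\|_*$.

For $v\ge1$, convolution at scale $e^{-v/2}$ gives a smooth form $\Phi'$ with
\begin{equation}\label{approx}
\|\Phi-\Phi'\|_\infty\lesssim v^{-q}\|\Phi\|_{\log^q},\qquad\|\Phi'\|_{\cC^2}\lesssim e^v\|\Phi\|_\infty.
\end{equation}
In the other direction, an $e^{Cv}$-Lipschitz form with $\|\Phi\|_\infty\le v^{-q}$ satisfies $\|\Phi\|_{\log^q}\lesssim1$.

\subsection{Regularization on $\Pb^k$}
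We use the structural discs of \cite{DS09}, in the same way as \cite[Section 2]{LYY}. Let $\mathfrak m$ be a probability measure with smooth density on the complex $(k+1)\times(k+1)$ matrices, supported in $\{\|A\|\le1/10\}$ and invariant under $A\mapsto e^{i\vartheta}A$. Let $\tau_A$ be the automorphism of $\Pb^k$ induced by $\mathrm{Id}+A$. For a positive closed $(s,s)$-current $S$ of mass $1$ and $t\ge0$, put
$$S_t:=\int\tau_{e^{-t}A}^*S\,\di\mathfrak m(A),\qquad S_\infty:=S.$$
For finite $t$ the form $S_t$ is smooth, with $\|S_t\|_{\cC^2}\lesssim e^{Ct}$, and $S_t\to S$ as $t\to\infty$.

Fix $n$. For each $A$, the map $G(\theta,x):=\tau_{\theta A}(f^n(x))$, defined for $|\theta|<5$, is a finite map followed by a submersion. Hence $\Theta:=d^{-sn}G^*S$ is a positive closed current which, like $L^nS$, depends continuously on $S$ \cite[Theorem 1.1]{DS07}. For a smooth $(k-s+1,k-s+1)$-form $R$ on $\Pb^k$, put
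$$\cF(t,R):=\int\di\mathfrak m(A)\int_{\{|\theta|<e^{-t}\}\times\Pb^k}\Theta\wedge R.$$
If $S$ and $\Phi$ are smooth, the $\ddc$ of $\theta\mapsto\langle L^n\tau_{\theta A}^*S,\Phi\rangle$ is the direct image of $\Theta\wedge\ddc\Phi$. So Jensen's formula gives
\begin{equation}\label{jensen}
\langle L^n(S_t-S_{t'}),\Phi\rangle=\int_t^{t'}\cF(v,\ddc\Phi)\,\di v.
\end{equation}
By continuity, this holds for all $S$ and $0\le t\le t'\le\infty$.

\begin{lm}\label{flux}
\emph{(i)} If $R$ is smooth, positive and closed, then $\Theta\wedge R$ has mass at most $sd^{-n}\|R\|$.

\emph{(ii)} If $\Phi$ is continuous, then
$$|\langle L^n\omega^s-T^s,\Phi\rangle|\lesssim d^{-n}\|\ddc\Phi\|_*,\qquad|\langle L^nS_t-T^s,\Phi\rangle|\lesssim(1+t)d^{-n}\|\ddc\Phi\|_*.$$
\end{lm}

\begin{proof}
(i) We can assume $S$ smooth. The map $G$ extends to a rational map of bidegree $(1,d^n)$ on $\Pb^1\times\Pb^k$. On a resolution of this map, the total integral of $G^*S\wedge R$ depends only on the classes of $S$ and $R$. For $S=\omega^s$ and $R=\omega^{k-s+1}$, it counts isolated solutions of $s$ equations of bidegree $(1,d^n)$ in $\Pb^1\times\Pb^{s-1}$. There are at most $sd^{(s-1)n}$ of them.

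(ii) Averaging over automorphisms, we can assume that $\Phi$ and the two terms of $\ddc\Phi=R^+-R^-$ are smooth. For a smooth $(s-1,s-1)$-form $U$ we have
$$|\langle L^n\ddc U,\Phi\rangle|\lesssim\|U\|_\infty\, d^{-sn}\int(f^n)^*\omega^{s-1}\wedge(R^++R^-)=\|U\|_\infty\, d^{-n}\|R^++R^-\|.$$
Apply this to potentials of $L\omega^s-\omega^s$ and of $S_0-\omega^s$, whose norms are bounded independently of $S$. Since $T^s=\lim L^n\omega^s$, we get the first estimate, and the second one for $t=0$. The case $t>0$ follows from (i) and \eqref{jensen}.
\end{proof}

\subsection{Ramified coverings}
A proper holomorphic map from an analytic set of pure dimension $\nu$ in an open subset of $\C^k$ to a ball of $\C^\nu$ is a ramified covering. Its degree is the largest cardinality of a fibre \cite{Ch}.

\begin{lm}\label{roots}
Let $\Psi:U\to\B(w_0,\rho)$ be such a map, of degree at most $K$, with $U$ in the unit ball of $\C^k$. Let $z_\alpha$ be a coordinate and $w,w'\in\B(w_0,\rho/2)$. Then the values of $z_\alpha$ on $\Psi^{-1}(w)$ and on $\Psi^{-1}(w')$, counted with multiplicity, can be matched in pairs at distance at most $CK(|w-w'|/\rho)^{1/K}$. For $\delta\le1/2$, the connected components of $\Psi^{-1}(\B(w_0,\delta\rho))$ have diameter at most $CK\delta^{1/K}$.
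\end{lm}

\begin{proof}
Let $K'\le K$ be the degree. The polynomial $P_w(\zeta):=\prod_{\Psi(z)=w}(\zeta-z_\alpha)$ is holomorphic in $w$ and bounded by $2^{K'}$ for $|\zeta|\le1$. By Cauchy's estimate, at a root $\zeta$ of $P_{w'}$ we have $|P_w(\zeta)|\le C2^{K'}|w-w'|/\rho$. So $\zeta$ lies within $C(|w-w'|/\rho)^{1/K}$ of a root of $P_w$. A connected union of at most $K$ discs of radius $r$ has diameter at most $2Kr$. Both assertions follow, the first by continuity of the roots along the segment $[w,w']$.
\end{proof}

Applied locally to $f$, the lemma gives, for connected sets $U$ and algebraic sets $Y$,
\begin{equation}\label{loj}
\diam U\le C(\diam f(U))^{1/M},\qquad\varphi_Y\circ f^l\le CM^l\varphi_{f^{-l}(Y)}.
\end{equation}

We will also use three classical facts \cite{BCR,Ch}. For fixed algebraic sets we have the {\L}ojasiewicz inequality $\min_j\varphi_{Y_j}\le C\varphi_{\bigcap_jY_j}$. A positive semialgebraic function of $\delta>0$ is at least $\delta^C$ near $0$. Finally, by Lelong's lower bound for volumes, the $\delta$-neighbourhood of an algebraic set $Y$ is covered by $C(\deg Y)\delta^{-2\dim Y}$ balls of radius $C\delta$.

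\section{Ramified charts along orbits}\label{charts}

\subsection{Periodic strata}

\begin{lm}\label{strata}
Let $0<\ep<1$. There are an integer $N$ and algebraic sets $B_\nu\subset X_\nu$, $0\le\nu\le k$, with $X_k=\Pb^k$, $X_\nu$ empty or of pure dimension $\nu$, $f(X_\nu)=X_\nu$ and $\dim B_\nu<\nu$, such that the following holds. Put $E_\nu:=X_0\cup\dots\cup X_\nu$ and $E_{-1}:=\emptyset$.
\begin{itemize}
\item[(i)] The set $X_\nu\setminus B_\nu$ is smooth, and the restriction of $f$ to it is an immersion.
\item[(ii)] For $\mu>\nu$, there are homogeneous polynomials $b=(b_1,\dots,b_{\mu-\nu})$ vanishing on $X_\nu$ such that $X_\mu\cap\{b=0\}\subset X_\nu$ near $X_\nu\setminus B_\nu$.
\item[(iii)] If $y\in X_\nu$ and $f^l(y)\in B_\nu$ for more than $\ep N$ integers $0\le l<N$, then $f^N(y)\in E_{\nu-1}$.
\end{itemize}
For $f$ in a dense Zariski open set depending on $\ep$, we can take $E_{k-1}=\emptyset$.
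\end{lm}

\begin{proof}
\textbf{Claim.} For every algebraic set $B$ and $\ep'>0$, there is a finite union $E$ of periodic cycles of irreducible subvarieties, with $\dim E\le\dim B$, such that $\#\{l<N:f^l(y)\in B\}\le\ep'N+C$ whenever $f^N(y)\notin E$.

We argue by induction on $\dim B$, and can assume $B$ irreducible. If $B$ is periodic, take for $E$ its orbit. Otherwise $B':=B\cap\bigcup_{1\le r\le2/\ep'}f^{-r}(B)$ has smaller dimension. Two visits to $B\setminus B'$ are more than $2/\ep'$ steps apart, so it suffices to apply the induction hypothesis to $B'$ and $\ep'/2$.

We now construct the sets by descending induction on $\nu$. Suppose that $X_\mu$ is fixed for $\mu\ge\nu$. Generic polynomials $b$ of large degree vanishing on $X_\nu$ satisfy $\dim(X_\mu\cap\{b=0\})\le\nu$. As $f$ is finite, (i) and (ii) then hold for some $B_\nu$ of dimension less than $\nu$. Apply the Claim to $B_\nu$ and $\ep/2$, and add the resulting cycles to the strata of the corresponding dimensions. At the end, (iii) holds for $N$ large.

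For the last assertion we follow \cite[proof of Lemma 5.4.5]{DS09}. Take $N\ge\ep^{-1}\log_2(2^kk!)$. The condition that all multiplicities of $f^N$ are at most $2^kk!$ is Zariski open. It is satisfied by the $k$-th symmetric product of a rational map whose critical points are simple and have disjoint infinite orbits. It implies that an orbit of length $N$ meets the critical set $B_k$ at most $\ep N$ times.
\end{proof}

The family $\mathcal Y$ will consist of the irreducible components of the $X_\nu$, $\nu<k$, for a suitable $\ep$. By (iii), \eqref{loj} and the {\L}ojasiewicz inequality, for $y\in X_\nu$ we have
\begin{equation}\label{freq}
\#\{l<N:\varphi_{B_\nu}(f^l(y))>w\}>\ep N\quad\Longrightarrow\quad\varphi_{E_{\nu-1}}(f^N(y))\ge w/C.
\end{equation}
Moreover, for $y\in X_\nu\setminus B_\nu$ the following properties hold with $\varrho=e^{-C\varphi_{B_\nu}(y)}$.
\begin{itemize}
\item[(G1)] We have $\dist(f(y'),f(y''))\ge\varrho\dist(y',y'')$ for $y',y''\in X_\nu\cap B(y,\varrho)$.
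\item[(G2)] In suitable unitary affine coordinates $(z',z'')\in\C^\nu\times\C^{k-\nu}$ centred at $y$, the set $X_\nu\cap\{|z'|,|z''|<\varrho\}$ is the graph of a holomorphic $\frac12$-Lipschitz map $z''=g(z')$.
\item[(G3)] With $b$ as in (ii), we have $X_\mu\cap\{b=0\}\cap B(y,\varrho)\subset X_\nu$.
\end{itemize}
Indeed, these conditions are semialgebraic in $(y,\varrho)$. By compactness they hold with some $\varrho(\delta)>0$ on $\{\dist(y,B_\nu)\ge\delta\}$, and the best such $\varrho(\delta)$ is semialgebraic in $\delta$.

\subsection{Adapted charts}

\begin{defn}
Let $K,u\ge1$ with $K\le e^u$. A \emph{$(K,u)$-chart} of $X_\nu$ at $x$ consists of a holomorphic $e^u$-Lipschitz map $\Psi:B(x,2r)\to\C^\nu$, with $e^{-u}\le r\le1/10$, and of an open neighbourhood $U\subset B(x,r)$ of $x$ in $X_\nu$, such that $\Psi:U\to\B(\Psi(x),e^{-u})$ is proper of degree at most $K$.
\end{defn}

We can always increase $u$ by shrinking $U$. By properness, $U$ is open and closed in $X_\nu\cap\Psi^{-1}(\B(\Psi(x),e^{-u}))$. By Lemma \ref{roots}, for $v\ge u$,
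\begin{equation}\label{shrink}
\text{the component of }x\text{ in }U\cap\Psi^{-1}\big(\B(\Psi(x),e^{-CKv})\big)\text{ has diameter at most }e^{-v}.
\end{equation}

From now on, $S$ is transverse to the components of $X_\nu$ for all $\nu<k$. Then every $z\in X_\nu$ has a neighbourhood $W$ and a Lipschitz holomorphic map $\gamma:W\to\C^\nu$, with $z$ isolated in its fibre in $X_\nu$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\nu=k$;
\item[(b)] $S$ has bounded coefficients on $W$;
\item[(c)] $\nu\ge s$ and the first $s$ components of $\gamma$ vanish on $W\cap\supp S$.
\end{itemize}
In case (c), we choose these $s$ components in the ideal of $Z$, each one lowering the dimension of the intersection with $X_\nu$. This is possible since $\dim(Z\cap X_\nu)\le\nu-s$. Take $W'\Subset W$ containing $z$. The map $\gamma$ gives charts with uniform constants at all points of $X_\nu$ near $z$. By compactness we keep finitely many triples $(\gamma,W',W)$, which we call \emph{base maps}. Our constants depend on $S$ only through the base maps. In particular, they do not depend on $S$ if $E_{k-1}=\emptyset$.

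\begin{defn}
A chart $\Psi$ at $x$ is \emph{$m$-adapted, of type $\nu'$,} if there is a base map $\gamma:W\to\C^{\nu'}$ such that $f^m(B(x,2r))\subset W'$ and the first $\nu'$ components of $\Psi$ are $\gamma\circ f^m$.
\end{defn}

Thus $X_\nu$ has a $0$-adapted $(C,C)$-chart of type $\nu$ at every point. The next lemma pulls charts back inside a stratum.

\begin{lm}\label{pull}
Let $y\in X_\nu$ and $I\subset\{0,\dots,i-1\}$. Let $w\ge i$ be such that $w\ge\sum_{l<i,\,l\notin I}\varphi_{B_\nu}(f^l(y))$. If $X_\nu$ has an $m$-adapted $(K,u)$-chart at $f^i(y)$, then it has an $(m+i)$-adapted $(K',CK'(u+w))$-chart of the same type at $y$, with $K':=M^{|I|}K$.
\end{lm}

\begin{proof}
Put $v:=C_1M^{|I|}(u+w)$ with $C_1$ large, and let $U_i$ be the component given by \eqref{shrink}. For $l<i$, let $U_l$ be the component of $f^l(y)$ in $X_\nu\cap f^{-1}(U_{l+1})$. Put $v_l:=-\log\diam U_l$. The maps $f:U_l\to U_{l+1}$ are proper and at most $M$-to-one.

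For $l\in I$, we have $v_l\ge v_{l+1}/M-C$ by \eqref{loj}. For $l\notin I$, put $w_l:=\varphi_{B_\nu}(f^l(y))$. If $v_{l+1}>2Cw_l+1$, then (G1) and connectedness force $U_l\subset B(f^l(y),e^{-Cw_l})$. So $f$ is injective on $U_l$, and $v_l\ge v_{l+1}-Cw_l$. By descending induction, $v_l\ge C_1(u+w)-2Cw$ for all $l$, and the condition on $v_{l+1}$ is always satisfied.

Hence $\Psi\circ f^i$ maps $U_0$ properly onto a ball of radius $e^{-CKv}$, with degree at most $K'$. It is defined on $B(y,2r\beta^{-i})$, and $U_0\subset B(y,r\beta^{-i})$. This is the required chart.
\end{proof}

The second lemma transfers a chart to a nearby point outside the stratum.

\begin{lm}\label{transfer}
There is a constant $c\ge1$ with the following property. Suppose that $X_\nu$ has an $m$-adapted $(K,u)$-chart at $y$, and that $\varphi_{B_\nu}(y)\le u$.

\emph{(i)} If $\mu>\nu$, $x\in X_\mu$ and $\dist(x,y)\le e^{-cKu}$, then $X_\mu$ has an $m$-adapted $(CK,CKu)$-chart of the same type at $x$.

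\emph{(ii)} Let $x\in\Pb^k$ and $i\le u$. Suppose that $\dist(f^i(x),y)\le e^{-cKu}$, that $\varphi_{X_\nu}\circ f^i\ge cKu$ on $B(x,e^{-u})$, and that $\|\wedge^\nu Df^i(x)\|\ge e^{-u}$. Then $\Pb^k$ has an $(m+i)$-adapted $(K,CKu)$-chart at $x$.
\end{lm}

\begin{proof}
Put $i:=0$ in case (i) and $\mu:=k$ in case (ii). Write $F:=f^i=(F',F'')$ in the coordinates of (G2) at $y$, and put $\bar F:=(F',g(F'))$, which takes values in $X_\nu$. Choose large constants $C_1,C_2,C_3,c$, in this order, and set
$$v:=C_1u,\qquad\rho:=e^{-C_2Ku},\qquad\rho':=e^{-C_3Ku},\qquad r':=r\beta^{-i}/2.$$
By \eqref{shrink} we can assume that $U\subset B(y,e^{-v}/2)$ and that $\Psi$ maps $U$ properly onto $\B(\Psi(y),\rho)$.

\textbf{Claim.} There are a holomorphic $C$-Lipschitz map $b:B(x,2r')\to\C^{\mu-\nu}$ and a neighbourhood $V\subset B(x,r')$ of $x$ in $X_\mu$ such that $|F-\bar F|\le\rho^2$ on $V$ and
$$(F',b):V\to\B(0,e^{-v})\times\B(b(x),\rho')$$
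is proper. Its degree is at most $C$ in case (i), and is $1$ in case (ii).

In case (i), take $b$ as in Lemma \ref{strata}, in our affine coordinates, and put
$$V:=\{z\in X_\mu:|z'|<e^{-v},\ |z''|<2e^{-v},\ |b(z)-b(x)|<\rho'\}.$$
As $b(y)=0$, we have $|b|\le2\rho'$ on $\overline V$. By the {\L}ojasiewicz inequality and (G3), $\overline V$ lies within $C\rho'^{\,1/C}$ of $X_\nu$. So $|z''-g(z')|\le\rho^2$ on $\overline V$. In particular $\overline V$ avoids $\{|z''|=2e^{-v}\}$, which gives properness. The degree is bounded by B\'ezout's theorem.

In case (ii), $F$ maps a ball $B(x,e^{-Cu})$ into the domain of (G2), and on this ball $|F-\bar F|\le Ce^{-cKu}$. By Cauchy's estimate, $DF(x)$ and $D\bar F(x)$ differ by at most $e^{Cu-cKu}$. As $\|DF\|\le e^{Cu}$, it follows that $\|\wedge^\nu DF'(x)\|\gtrsim e^{-u}$. Choose for $b$ a system of $k-\nu$ affine coordinates at $x$ such that the Jacobian of $(F',b)$ at $x$ has modulus $\gtrsim e^{-u}$. The $\cC^2$ norm of this map is at most $e^{Cu}$, so the inverse function theorem gives $V$. The Claim is proved.

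Put $V_1:=V\cap\bar F^{-1}(U)$. It contains $x$: the point $\bar F(x)$ is joined to $y$ by a path in $X_\nu$ of length $O(\rho^2)$, which cannot leave $U$. The map
$$(\Psi\circ\bar F,b):V_1\to\B(\Psi(y),\rho)\times\B(b(x),\rho')$$
is proper of degree at most $CK$, or $K$ in case (ii). The map $\widetilde\Psi:=(\Psi\circ F,b)$ has the same last components. Its first components differ from those above by at most $\rho/10$, and $|\Psi(F(x))-\Psi(y)|\le\rho/10$. So the preimage of $\B(\widetilde\Psi(x),\rho'/2)$ stays in a compact subset of $V_1$ along the linear homotopy between the two maps. By Rouch\'e's theorem \cite[\S10]{Ch}, $\widetilde\Psi$ is proper over this ball, with the same degree. This is the required chart.
\end{proof}

\subsection{A uniform bound for the degree}
The following is our version of the covering argument of \cite{LYY}.

\begin{prop}\label{uniform}
Let $\lambda>1$, and let $\ep$ be small enough in terms of $k,d,\lambda$. Then for all $\nu$, $m\ge0$, $a\ge1$ and $x\in X_\nu$, there is an $m$-adapted $(C\lambda^m,C\lambda^ma)$-chart of $X_\nu$ at $x$ whose type $\nu'$ satisfies $\dist(f^m(x),X_{\nu'})\le e^{-a}$.
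\end{prop}

\begin{proof}
Put $\lambda_0:=M^\ep$. It suffices to prove, by induction on $\nu$, the statement with $(C\lambda_0^m,C\lambda_0^{c_\nu m}a)$-charts, where $c_\nu\ge1$ depends only on $\nu$. We set $c_{-1}:=1$.

Put $K_*:=C\lambda_0^m$ and $w_0:=C\lambda_0^{c_{\nu-1}m}a$. We take $C$ so large that $w_0\ge a+1+(m+N)\log\beta$, and that the induction hypothesis, applied with $a+1$, gives $m'$-adapted $(C\lambda_0^{m'},w_0)$-charts on all lower strata for all $m'\le m$. For $0\le\nu'<\nu$, define
$$t_{\nu'}:=cK_*w_{\nu'},\qquad w_{\nu'+1}:=C't_{\nu'},$$
with $C'$ large. We call $z$ an \emph{entry point} if there are $\nu'<\nu$ and $y\in X_{\nu'}$ with $\dist(z,y)\le e^{-t_{\nu'}}$ and $\varphi_{B_{\nu'}}(y)\le w_{\nu'}$.

\textbf{Claim.} If $0\le\nu'<\nu$ and $\varphi_{E_{\nu'}}(z)\ge3t_{\nu'}$, then $f^l(z)$ is an entry point for some $l\le\nu'N$.

For $\nu'=0$ this is clear, since $B_0=\emptyset$. By induction on $\nu'$, we can assume that the point $y$ of $E_{\nu'}$ nearest to $z$ lies in $X_{\nu'}$. Then $\dist(f^l(z),f^l(y))\le e^{-t_{\nu'}}$ for $l\le N$. If no $f^l(z)$ with $l<N$ is an entry point, then $\varphi_{B_{\nu'}}(f^l(y))>w_{\nu'}$ for all $l<N$. By \eqref{freq} and the choice of $C'$, we get $\varphi_{E_{\nu'-1}}(f^N(z))\ge3t_{\nu'-1}$. The Claim follows by induction.

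Let $i$ be the first $l\le m$ such that $f^l(x)$ is an entry point, and put $i:=m$ if there is none. Then $X_\nu$ has an $(m-i)$-adapted $(C\lambda_0^{m-i},Cw_\nu)$-chart at $f^i(x)$. It is given by Lemma \ref{transfer}(i) in the first case, and by a base map in the second. The condition on the type is trivial in the second case. In the first it follows from $\dist(f^m(x),f^{m-i}(y))\le\beta^me^{-w_0}\le e^{-a-1}$.

Let $I$ be the set of $l<i$ with $\varphi_{B_\nu}(f^l(x))>w_\nu$. It is empty if $\nu=0$. If an interval $[l,l+N)$ contains more than $\ep N$ elements of $I$, then \eqref{freq} and the Claim give an entry point at a time at most $l+\nu N$. So $l+\nu N\ge i$. It follows that $|I|\le\ep i+C$.

Now apply Lemma \ref{pull} with $w:=(m+1)w_\nu$. The degree of the resulting chart is at most $C\lambda_0^{m-i}M^{\ep i}=C\lambda_0^m$. Since $w_\nu\le CK_*^\nu w_0$ and $m+1\le C\lambda_0^m$, we can take $c_\nu:=c_{\nu-1}+\nu+2$.
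\end{proof}

\section{Endomorphisms of $\Pb^k$}\label{endo}

\subsection{Stability of pull-backs}

\begin{lm}\label{stable}
Let $u\ge n$. Suppose that $\Pb^k$ has an $n$-adapted $(K,u)$-chart at every point of a compact set $\mathcal X$. Then for all $A\in\supp\mathfrak m$ and $t\ge0$,
$$\int_{\{|\theta|<e^{-t}\}\times\mathcal X}\Theta\wedge\omega^{k-s+1}\le e^{Cu-t/K}.$$
Consequently, for smooth $\Phi$ supported in $\mathcal X$ and $t\le t'\le\infty$,
\begin{equation}\label{stab}
|\langle L^n(S_t-S_{t'}),\Phi\rangle|\le\|\Phi\|_{\cC^2}\,e^{Cu-t/K}.
\end{equation}
\end{lm}

\begin{proof}
The second assertion follows from the first one and \eqref{jensen}, since $K\le e^u$. For the first, by Lemma \ref{flux}(i) we can assume $t\ge C_1u$ with $C_1$ large. Put $\rho:=e^{-2u}/100$. We can cover $\mathcal X$ by $e^{Cu}$ balls $B(x,\rho)$ with $x\in\mathcal X$, so it suffices to treat one of them.

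Let $(\Psi,U)$ be the chart at $x$, and $\gamma$ its base map. The ball $B(x,3\rho)$ lies in $U$, and $|\Psi-\Psi(x)|\le e^{-u}/10$ there. The map $G$ sends $D:=\{|\theta|<4e^{-t}\}\times B(x,3\rho)$ into $W$. We can assume that $D$ meets $\supp\Theta$. In case (b), the coefficients of $\Theta$ on $D$ are bounded by $C^n$, so the integral is at most $C^ne^{-2t}$.

In cases (a) and (c), let $z$ be affine coordinates at $x$, and put $h_0(w):=\sum_{z\in U,\,\Psi(z)=w}|z|^2$, counting multiplicities. This function is continuous, p.s.h.\ and bounded by $K$. By Lemma \ref{roots},
$$|h_0(w)-h_0(w')|\le CK^2(e^u|w-w'|)^{1/K}\quad\text{on }\B(\Psi(x),e^{-u}/2).$$
Put $h:=h_0\circ\Psi$. Then $h-|z|^2$ is p.s.h. Indeed, it is continuous, and outside an analytic set it is the sum of the terms given by the other points of the fibre.

Define on $D$ the map $\Psi':=\gamma\circ G$ in case (a), and $\Psi':=(0,\dots,0,\Psi_{s+1},\dots,\Psi_k)$ in case (c). In both cases $|\Psi'-\Psi|\le Ce^{-t}$ on $D\cap\supp\Theta$, because $G(\supp\Theta)\subset\supp S$. It follows that $\Psi'(D)\subset\B(\Psi(x),e^{-u}/2)$. So $h':=h_0\circ\Psi'$ is p.s.h.\ on $D$, and
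$$|h-h'|\le e^{Cu-t/K}\quad\text{on }D\cap\supp\Theta.$$
With $j:=k-s+1$, we have $\Theta\wedge(\ddc h')^j=0$. In case (a), this current is the pull-back by $G$ of a current of bidegree $(k+1,k+1)$ on $\Pb^k$. In case (c), $h'$ factors through $\C^{k-s}$. This proves the identity when $h_0$ and $S$ are smooth, and the general case follows by approximation.

Let $\zeta\ge0$ be a standard cut-off function in the coordinates $(e^t\theta,z/\rho)$ on $D$, equal to $1$ on $\{|\theta|<e^{-t}\}\times B(x,\rho)$. Then
$$\int\zeta\,\Theta\wedge(\ddc|z|^2)^j\le\int\zeta\,\Theta\wedge(\ddc h)^j=\sum_{l=0}^{j-1}\int(h-h')\,\ddc\zeta\wedge\Theta\wedge(\ddc h)^l\wedge(\ddc h')^{j-1-l}.$$
In the rescaled coordinates, $\Theta$ has mass at most $C\rho^{-2k}$ on $D$. This follows from Lemma \ref{flux}(i) and the fact that the slices $\{\theta=\mathrm{const}\}$ have mass $1$. By the Chern--Levine--Nirenberg inequality, the right hand side is at most $CK^{j-1}\rho^{-2k}e^{Cu-t/K}$. This completes the proof.
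\end{proof}

\subsection{A partition of unity}
We now fix the parameters. Put
$$\delta:=\frac1{(4k+4)(q+1)},\qquad\lambda:=d^{\frac\delta{20k(q+1)}},$$
and choose $\ep$ as in Proposition \ref{uniform}. This determines $\mathcal Y$. Let $n$ be large, and set
$$\Lambda:=d^{\delta n},\qquad J:=\Big\lfloor\frac{\delta n}{2k}\Big\rfloor,\qquad i:=n-J,\qquad w_\nu:=\Lambda^{2\nu+1},\qquad a_\nu:=\Lambda^{2\nu+2}.$$
With a large constant $C_0$, put $K_j:=C_0\lambda^j$ for $0\le j\le J$, and $K_{J+1}:=C_0\lambda^n$. These choices give
\begin{equation}\label{param}
M^J\le\Lambda^{1/2},\qquad\lambda^{20n}\le\Lambda,\qquad\sum_{j=0}^{J+1}K_j^{q+3}d^{-j}\le C.
\end{equation}

\begin{prop}\label{partition}
There is a smooth partition of unity $(\eta_{\nu,j})$ on $\Pb^k$, indexed by $0\le\nu\le k$ and $0\le j\le J+1$, with $\|\eta_{\nu,j}\|_{\cC^2}\le e^{Cw_\nu}$ and such that:
\begin{itemize}
\item[(i)] $\Pb^k$ has an $n$-adapted $(K_j,K_j^2w_\nu)$-chart at every point of $\supp\eta_{\nu,j}$;
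\item[(ii)] for $j\ge1$ we have $\pm\ddc\eta_{\nu,j}\le R+C^n\omega$, where $R$ is a smooth positive closed form of mass $\lesssim d^{n-j}/w_\nu$;
\item[(iii)] for $j\ge1$ the set $\{\eta_{\nu,j}\ne0\}$ has volume at most $\exp(-\lambda^{6n})$.
\end{itemize}
\end{prop}

\begin{proof}
For $Y=X_\nu$ or $B_\nu$, choose homogeneous equations $P_\alpha$ of a common degree $D$. Normalize them so that $\psi_Y:=\frac12\log\big(\sum|P_\alpha|^2/|z|^{2D}\big)\le0$, and put $\psi_\emptyset:=0$. Then $\ddc\psi_Y\ge-C\omega$, and $1-\psi_Y$ is comparable to $\varphi_Y$ by the {\L}ojasiewicz inequality.

Put also $\psi'_\nu:=\log\|\wedge^\nu Df^i\|-Ci\le0$, using the Hilbert--Schmidt norm. Since $\wedge^\nu Df^i$ is a holomorphic section of $\mathrm{Hom}(\wedge^\nu T\Pb^k,(f^i)^*\wedge^\nu T\Pb^k)$, we have $\ddc\psi'_\nu\ge-C(\omega+(f^i)^*\omega)$.

\medskip\noindent\textbf{Step 1}: choice of a stratum for each small ball.

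Cover $\Pb^k$ by at most $C^n$ balls $\Delta$ of radius $\beta^{-n}/100$, with a subordinate partition of unity $(\chi_\Delta)$ of $\cC^2$ norms at most $C^n$. On the concentric ball $8\Delta$, each of the functions $\psi'_\nu$ and $\psi_Y\circ f^l$, $l\le n$, differs by $O(1)$ from a non-positive p.s.h.\ function.

Let $\nu(\Delta)$ be the smallest $\nu<k$ such that the mean of $-\psi_{X_\nu}\circ f^i$ on $4\Delta$ is at least $a_\nu$. Put $\nu(\Delta):=k$ if there is none. For $\nu=\nu(\Delta)$, the sub-mean inequality and the minimality of $\nu$ give, respectively,
\begin{equation}\label{gap}
\varphi_{X_\nu}\circ f^i\ge a_\nu/C\ \text{ on }2\Delta,\qquad\varphi_{E_{\nu-1}}(f^i(x_0))\le Ca_{\nu-1}\ \text{ for some }x_0\in\Delta.
\end{equation}
Let $\chi_\nu$ be the sum of the $\chi_\Delta$ with $\nu(\Delta)=\nu$.

\medskip\noindent\textbf{Step 2}: definition of $\eta_{\nu,j}$ and proof of (ii).

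Fix a smooth non-increasing function $\xi$, equal to $1$ on $[-\infty,-2]$ and to $0$ on $[-1,0]$. For $0\le j\le J$, put
$$\psi_{\nu,j}:=\psi'_\nu+\sum_{l=i}^{n-j}\psi_{B_\nu}\circ f^l,\qquad\phi_{\nu,j}:=\xi(\psi_{\nu,j}/w_\nu).$$
Put also $\phi_{\nu,-1}:=1$ and $\phi_{\nu,J+1}:=0$. The $\phi_{\nu,j}$ decrease with $j$, so the functions
$$\eta_{\nu,j}:=\chi_\nu(\phi_{\nu,j-1}-\phi_{\nu,j})$$
form a partition of unity. As $e^{2\psi_{\nu,j}}$ is smooth with $\cC^2$ norm at most $C^n$, we have $\|\eta_{\nu,j}\|_{\cC^2}\le e^{Cw_\nu}$.

For $0\le j\le J$ we have $\ddc\psi_{\nu,j}\ge-\Omega$, where $\Omega:=C\big(\omega+\sum_{l=i}^{n-j}(f^l)^*\omega\big)$ has mass $\lesssim d^{n-j}$. Fix a smooth convex non-decreasing function $\kappa$, constant near $-\infty$, with $\kappa',\kappa''\ge1$ on $[-2,-1]$. For $C$ large, the smooth closed form
$$\ddc\kappa(\psi_{\nu,j}/w_\nu)+C\Omega/w_\nu$$
is positive and has mass $\lesssim d^{n-j}/w_\nu$. Up to a constant, it dominates $\pm\ddc\phi_{\nu,j}$ and $\di\phi_{\nu,j}\wedge\dc\phi_{\nu,j}$. Since $\|\chi_\nu\|_{\cC^2}\le C^n$, property (ii) follows from the Leibniz rule and the Cauchy--Schwarz inequality.

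\medskip\noindent\textbf{Step 3}: proof of (i).

For $j=J+1$, use Proposition \ref{uniform}. Let $j\le J$ and $x\in\supp\eta_{\nu,j}$. Then $\psi_{\nu,j}(x)\ge-2w_\nu$, so
$$\|\wedge^\nu Df^i(x)\|\ge e^{-2w_\nu},\qquad\sum_{l=i}^{n-j}\varphi_{B_\nu}(f^l(x))\le Cw_\nu.$$
Let $y$ be a point of $X_\nu$ nearest to $f^i(x)$. By \eqref{gap}, for $l\le J$ the point $f^l(y)$ lies within $e^{-a_\nu/C}$ of $f^{i+l}(x)$. As $a_\nu=\Lambda w_\nu$, we also get $\sum_{l=0}^{J-j}\varphi_{B_\nu}(f^l(y))\le Cw_\nu$.

Proposition \ref{uniform} gives a $j$-adapted $(C\lambda^j,C\lambda^j)$-chart of $X_\nu$ at $f^{J-j}(y)$. Lemma \ref{pull}, with $I=\emptyset$, turns it into a $J$-adapted $(C\lambda^j,C\lambda^jw_\nu)$-chart at $y$. Since $\lambda^{2n}w_\nu=o(a_\nu)$, the first part of \eqref{gap} allows us to apply Lemma \ref{transfer}(ii). We obtain an $n$-adapted $(C\lambda^j,C\lambda^{2j}w_\nu)$-chart of $\Pb^k$ at $x$.

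\medskip\noindent\textbf{Step 4}: proof of (iii).

For $j\ge1$ we have $\eta_{\nu,j}\le\chi_\nu\phi_{\nu,0}$. So we have to bound the volume of $\Delta\cap\{\psi_{\nu,0}<-w_\nu\}$ when $\nu(\Delta)=\nu$. This set is empty for $\nu=0$, so let $\nu\ge1$.

Apply Proposition \ref{uniform} to $x_0\in\Pb^k$, with $m=i$ and $a=\varphi_{E_{\nu-1}}(f^i(x_0))$. The type of the resulting chart $\Psi$ is at least $\nu$. So the first $\nu$ components of $\Psi$ are $\gamma'\circ f^i$, where $\gamma'$ consists of the first $\nu$ components of a base map. By \eqref{shrink} and \eqref{gap}, we can assume that $U\subset2\Delta$ and that $\Psi(U)$ is a ball of radius $e^{-v}$, with $v:=C\lambda^{2n}a_{\nu-1}$.

We have $|\mathrm{Jac}\,\Psi|\le e^{Cv}\|\wedge^\nu Df^i\|$, while the change of variables formula gives $\sup_U|\mathrm{Jac}\,\Psi|\gtrsim e^{-kv}$. Hence $\sup_{2\Delta}\psi'_\nu\ge-Cv$.

For $i\le l\le n$, the set $Y:=f^{-(l-i)}(B_\nu)$ has dimension less than $\nu$ and degree at most $C^n$. So the image under $\gamma'$ of its $\varrho$-neighbourhood has volume at most $C^n\varrho^2$ in $\C^\nu$. For $\varrho=e^{-Cv}$ with $C$ large, this image cannot contain $\gamma'(f^i(U))$, which is a ball of radius $e^{-v}$. Thus some $x\in U$ satisfies $\varphi_Y(f^i(x))\le Cv$. By \eqref{loj}, we get $\sup_{2\Delta}\psi_{B_\nu}\circ f^l\ge-CM^Jv$.

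So each of the $J+2$ terms of $\psi_{\nu,0}$ has supremum at least $-CM^Jv$ on $2\Delta$. By H\"ormander's exponential estimate for p.s.h.\ functions \cite[Theorem 4.4.5]{H}, the subset of $\Delta$ where this term is less than $-w_\nu/(J+2)$ has volume at most
$$C\exp\Big(-\frac{w_\nu}{CnM^Jv}\Big)\le C\exp\Big(-\frac{\Lambda^{1/2}}{Cn\lambda^{2n}}\Big)\le\exp(-\lambda^{7n}),$$
where we used \eqref{param}. Summing over the terms and over the balls $\Delta$ gives (iii).
\end{proof}

Put $\sigma_t:=L^nS_t\wedge\omega^{k-s}$, which is a probability measure, and $t_0:=\lambda^{3n}$.

\begin{cor}\label{mass}
For all $\nu,j$ and $t_0\le t\le\infty$, we have $\langle\sigma_t,\eta_{\nu,j}\rangle\lesssim K_j^3d^{-j}$.
\end{cor}

\begin{proof}
We can assume $j\ge1$. Write $\eta:=\eta_{\nu,j}$ and $t_1:=C_1K_j^3w_\nu$, with $C_1$ large. Since $\sigma_{t_0}\le e^{Ct_0}\omega^k$, Proposition \ref{partition}(iii) gives $\langle\sigma_{t_0},\eta\rangle\le d^{-n}$.

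By Proposition \ref{uniform}, Lemma \ref{stable} applies to $\mathcal X=\Pb^k$ with $K=u=C\lambda^n$. Together with Lemma \ref{flux}(i) and Proposition \ref{partition}(ii), it gives
$$|\cF(v,\ddc\eta\wedge\omega^{k-s})|\lesssim\frac{d^{-j}}{w_\nu}+C^n\exp\Big(C\lambda^n-\frac v{C\lambda^n}\Big).$$
The integral of the last term over $v\ge t_0$ is at most $d^{-n}$. By \eqref{jensen}, for $t_0\le t\le t_1$ we get
$$\langle\sigma_t,\eta\rangle\lesssim d^{-n}+t_1d^{-j}/w_\nu\lesssim K_j^3d^{-j}.$$
For $t\ge t_1$, Proposition \ref{partition}(i) and \eqref{stab} give $|\langle\sigma_t-\sigma_{t_1},\eta\rangle|\le e^{-w_\nu}\le d^{-n}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We can assume that $n$ is large and $\|\Phi\|_q\le1$. Put $t:=d^{n/(q+1)}=\Lambda^{4k+4}$. By Lemma \ref{flux}(ii),
$$|\langle L^nS_t-T^s,\Phi\rangle|\lesssim td^{-n}=t^{-q}.$$
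It remains to bound $\langle L^n(S-S_t),\Phi\rangle$. Let $\Phi_j$ be the approximation of $\Phi$ given by \eqref{approx} with $v=t/(2K_j)$. Since $K_j^3w_\nu\le\sqrt t$, Proposition \ref{partition}(i) and \eqref{stab} give
$$|\langle L^n(S-S_t),\eta_{\nu,j}\Phi_j\rangle|\le\exp\Big(CK_j^2w_\nu-\frac t{2K_j}\Big)\le e^{-\sqrt t}.$$
On the other hand, by Corollary \ref{mass},
$$|\langle L^n(S-S_t),\eta_{\nu,j}(\Phi-\Phi_j)\rangle|\lesssim(K_j/t)^q\langle\sigma_\infty+\sigma_t,\eta_{\nu,j}\rangle\lesssim t^{-q}K_j^{q+3}d^{-j}.$$
Summing over $\nu$ and $j$ and using \eqref{param}, we obtain $|\langle L^n(S-S_t),\Phi\rangle|\lesssim t^{-q}$. This proves \eqref{goal}. The last assertion follows from Lemma \ref{strata}, since $\ep$ depends only on $k,d,q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The current $L^nS$ is supported in a hypersurface $H=\{Q=0\}$, where $Q$ is homogeneous of degree $D\asymp d^n$. Normalize $Q$ so that $\max_{|z|=1}|Q|=1$. Then $\log|Q|$ has $L^1$ norm $O(D)$ on $\{1/2<|z|<2\}$. For $v\ge0$ put
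$$h_v([z]):=\int\log\frac{|Q(z+e^{-v}Az)|}{|z|^D}\,\di\mathfrak m(A).$$
We have $\ddc h_v\ge-D\omega$ and $\|h_v\|_{\cC^1}\lesssim De^{Cv}$.

Take $t:=d^{n/(q+1)}$ and apply Jensen's formula to $\theta\mapsto Q(z+\theta Az)$. It shows that $h_t-h_{2t}$ is non-negative, is at least $t$ on $H$, and vanishes outside the $e^{-t}$-neighbourhood of $H$. Hence
$$\phi:=t^{-1}\big(h_t-\max(h_{2t},h_t-t)\big)$$
takes values in $[0,1]$, equals $1$ on $H$ and vanishes outside this neighbourhood. It is $e^{Ct}$-Lipschitz, and $\|\ddc\phi\|_*\le2D/t$. So $\Phi:=t^{-q}\phi\,\omega^{k-s}$ satisfies $\|\Phi\|_q\lesssim1$ and $\langle L^nS,\Phi\rangle=t^{-q}$.

The support of $\phi$ has volume $\lesssim De^{-2t}$. By Lemma \ref{flux}(ii), applied with $2n$ in place of $n$,
$$\langle T^s,\phi\,\omega^{k-s}\rangle\le\langle L^{2n}\omega^s,\phi\,\omega^{k-s}\rangle+Cd^{-2n}D\le C^nDe^{-2t}+Cd^{-n}.$$
This tends to $0$, so $\langle L^nS-T^s,\Phi\rangle\ge t^{-q}/2$ for $n$ large.
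\end{proof}

\section{Automorphisms of compact K\"ahler manifolds}\label{kahler}

Let $f$ be as in Theorem \ref{auto}, acting on $(X,\omega)$. We use the operators $\cL_\theta$, $\theta\in\Pb^1$, of \cite[Sections 2.3, 2.4 and 3.2]{DS10b}; see also \cite[Section 3]{V}. They act linearly on the exact currents of $\cD_p$ and depend only on $|\theta|$. We have $\cL_0=\mathrm{id}$, and $\cL_\theta=\cL_\infty$ for $|\theta|\ge1$. For exact $S'$ with $\|S'\|_*\le1$, they satisfy
$$\|\cL_\theta S'\|_*\lesssim1,\qquad\|\cL_\theta S'-S'\|_{\cC^{-2}}\lesssim|\theta|,\qquad\|\cL_\infty^{k+2}S'\|_{L^\infty}\lesssim1.$$
Moreover, if $\|\Psi\|_q<\infty$, the function $\theta\mapsto\langle\cL_\theta S',\Psi\rangle$ is continuous, and its $\ddc$ is a measure of mass $\lesssim\|\ddc\Psi\|_*$.

\begin{proof}[Proof of Theorem \ref{auto}]
Assume that $\|\Phi\|_q\le1$ and that $n$ is large. Masses of positive closed currents are cohomological, so $\|\ddc(f^m)_*\Phi\|_*\lesssim\delta_m$. Hence, for a continuous form $U$ with $\ddc U$ bounded,
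\begin{equation}\label{pot}
|\langle(f^m)^*\ddc U,\Phi\rangle|\lesssim\delta_m\|U\|_\infty.
\end{equation}
Choose smooth closed forms $\alpha_c$ representing the classes $c\in H^{p,p}(X,\mathbb R)$, linearly in $c$. Write $\{S\}=r\{T_+\}+c$, with $c$ in the invariant complement of $\{T_+\}$. Then $S=r\alpha_{\{T_+\}}+\alpha_c+S'$, where $S'$ is exact and $\|S'\|_*\lesssim1$.

\medskip\noindent\textbf{Step 1}: the smooth part.

For every class $c'$ we have $f^*\alpha_{c'}=\alpha_{f^*c'}+\ddc U_{c'}$, with $\|U_{c'}\|_\infty\lesssim\|c'\|$. Iterating this identity and using \eqref{pot}, we get
$$|\langle d_p^{-n}(f^n)^*\alpha_{\{T_+\}}-T_+,\Phi\rangle|\lesssim\sum_{m\ge n}\frac{\delta_m}{d_p^m}\lesssim\frac{\delta_n}{d_p^n},\qquad|\langle(f^n)^*\alpha_c,\Phi\rangle|\lesssim\rho_n+\sum_{l<n}\rho_l\,\delta_{n-1-l}.$$
By the Jordan form, the last sum is $O(\rho_n)$ if $\lim\rho_n^{1/n}>d_{p-1}$, and $O(n^Cd_{p-1}^n)$ otherwise. Since $d_{p-1}<d_p$ and $\delta_n\gtrsim d_{p-1}^n$, these terms satisfy the required bound.

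\medskip\noindent\textbf{Step 2}: the exact part.

Put $t:=(d_p^n/\delta_n)^{1/(q+1)}$, which grows exponentially with $n$, and
$$S^l:=\cL_\infty^lS',\qquad u_l(\theta):=\langle(f^n)^*\cL_\theta S^l,\Phi\rangle.$$
The function $u_l$ is radial and its $\ddc$ has mass $\lesssim\delta_n$. So $|u_l(e^{-t})-u_l(1)|\lesssim t\delta_n$.

The current $(f^n)^*(S^l-\cL_{e^{-t}}S^l)$ has $*$-norm $\lesssim d_p^n$ and $\cC^{-2}$ norm at most $C^ne^{-t}$. By \eqref{approx} with $v=t/2$, we get $|u_l(0)-u_l(e^{-t})|\lesssim d_p^nt^{-q}$.

Finally, $u_l(1)=u_{l+1}(0)$, and $|u_{k+2}(0)|\lesssim\delta_n$ by \eqref{pot}, because the bounded exact form $S^{k+2}$ has a continuous potential of bounded norm. Summing over $l$, we obtain
$$d_p^{-n}|\langle(f^n)^*S',\Phi\rangle|\lesssim t\delta_nd_p^{-n}+t^{-q}=2t^{-q}.$$
This proves the upper bound.

\medskip\noindent\textbf{Step 3}: surfaces.

If $k=2$, then $p=1$ and $\delta_n=1$, and $\rho_n$ is bounded by the Hodge index theorem. Let $Z$ be a curve such that $d_1^{-n}(f^n)^*[Z]\to rT_+$ with $r\ne0$. Let $\psi\le0$ be the logarithm of the norm of a section defining $Z$. Put $t:=d_1^{n/(q+1)}$ and
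$$\Phi:=d_1^{-n}\max(\psi\circ f^n,-t)\,\omega.$$
This form is $e^{Ct}$-Lipschitz and bounded by $Ct^{-q}$, and $\|\ddc\Phi\|_*\lesssim1$. So $\|\Phi\|_q\lesssim1$. We have
$$\langle d_1^{-n}(f^n)^*[Z],\Phi\rangle=-t^{-q}\big(r\|T_+\|+o(1)\big),\qquad|\langle T_+,\Phi\rangle|\le d_1^{-n}\int|\psi|\,T_+\wedge d_1^{-n}(f^n)_*\omega.$$
By the identity of Step 1, applied to $f$ and to $f^{-1}$, the currents $T_+$ and $d_1^{-n}(f^n)_*\omega$ have uniformly bounded local potentials. So the last integral is bounded, by the Chern--Levine--Nirenberg inequality. Since $d_1^{-n}=o(t^{-q})$, the rate $t^{-q}=d_1^{-nq/(q+1)}$ is exact.
\end{proof}

\end{document}
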